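\documentclass[aps,pra,amssymb,twocolumn]{revtex4-1}
\usepackage{bm,amsmath}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}

\begin{document}

\title{Controlled-{\small NOT} logic gate for phase qubits: Exact pulses and a sharp anharmonicity speed limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A controlled-NOT gate based on conditional spectroscopy of a phase qubit coupled to a resonator has been optimized numerically to 99.4\% fidelity in 45 ns [Ghosh and Geller (2011)]. Here we give a Ramsey version whose intrinsic fidelity, with a switchable coupler and in the rotating-wave approximation, is exactly one in 22 ns. We then find the shortest possible duration of its entangling step. In any network of oscillators with anharmonicities $\Delta_1\ge\Delta_2\ge\dots\ge0$, with arbitrarily strong control of the frequencies and exchange couplings, a controlled-$Z$ gate takes at least $2\pi/(\Delta_1+\Delta_2)$, and this bound is sharp. For a qubit of anharmonicity $\Delta$ and a resonator, with coupling at most $g\gg\Delta$, the minimum time is $2\pi/\Delta+\pi/(4g)+o(1/g)$.
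\end{abstract}

\maketitle

\section{Introduction}

The duration of a controlled-NOT (CNOT) gate sets how much decoherence a superconducting processor suffers during each entangling operation. Conditional spectroscopy, in which the control shifts the transition frequency of the target, is one of the simplest ways to make this gate \cite{Plantenberg}. Ghosh and Geller \cite{GG} applied it to a phase qubit coupled to a resonator and reached 99.39\% in 45 ns. Economou and Barnes \cite{EB} later treated the nearest unwanted transition analytically, obtaining 99\% in 38 ns and up to 99.94\% with longer pulses, for two transmons. Faster gates use the controlled-$Z$ (CZ) operation of Strauch {\it et al.}\ \cite{Strauch}, refined in Refs.~\cite{Ghosh13,Egger}. Its duration $\pi/(\sqrt2g)$, with $g$ the coupling strength, remains the usual benchmark \cite{Huang}.

That benchmark has to fail at large $g$, because harmonic oscillators cannot acquire a conditional phase. The limit set by anharmonicity has been explored numerically for superconducting qubits \cite{Ashhab} and for networks of nonlinear cavities \cite{Grovn}. Optimization of this kind can reach essentially unit fidelity, but it cannot exclude faster pulses. The best general bound we know comes from the spectral width of the Hamiltonian \cite{Nelson}. Applied to the nonlinear term, it gives $\pi/\Delta_1$, where $\Delta_1$ is the largest anharmonicity. In this work we show that the true limit is $2\pi/(\Delta_1+\Delta_2)$, where $\Delta_2$ is the second largest. The two agree only if $\Delta_1=\Delta_2$, and for a qubit coupled to resonators the new limit is twice the old one. We also find the leading correction at finite coupling.

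The idea behind the gate that approaches this limit comes from an observation in Ref.~\cite{GG}. The conditional frequency shift is largest when the qubit-resonator detuning is half the anharmonicity, but driving the qubit there causes too much leakage. We therefore separate driving from coupling, as in Ramsey spectroscopy. The qubit is rotated by $\pi/2$, precesses by an extra angle $\pi$ if the resonator is occupied, and is rotated again. The conditioning error and the leakage can then both be made to vanish.

Several ingredients are borrowed. Bright and dark combinations of $\ket{20}$ and $\ket{02}$ have been used for CZ gates in Refs.~\cite{Yuan,Chen}. A phase inserted between two half gates appears in Ref.~\cite{Negirneac}, and leakage cancellation by timed pulses in Ref.~\cite{Steffen}. At infinite coupling our entangling step is a form of the optical interferometer with two nonlinear sign gates \cite{KLM,Combes}. The lower bound uses a frame that removes the fast controls \cite{Khaneja} and the bilinear form underlying the two-boson concurrence \cite{Eckert}.

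\section{CNOT Design}

\subsection{Hamiltonian}

We use the model of Ref.~\cite{GG} with a switchable coupler \cite{Pinto}, which that work expects a multiqubit device to need. In the frame of the resonator and in the rotating-wave approximation ($\hbar=1$),
\begin{align}
H={}&\delta(t)\,b^\dagger b-\frac{\Delta}{2}b^{\dagger2}b^2+G(t)\,(b^\dagger a+a^\dagger b)\nonumber\\
&+\frac{\Omega(t)}{2}\left(e^{i\phi(t)}b^\dagger+e^{-i\phi(t)}b\right).\label{H}
\end{align}
Here $b=|0\rangle\langle1|+\sqrt2\,|1\rangle\langle2|$ lowers the qubit and $a$ lowers the resonator. The detuning is $\delta$, the anharmonicity is $\Delta$, the Rabi frequency is $\Omega$, and the coupling satisfies $|G|\le g$. States are written $\ket{qr}$, and we set $S\equiv\Delta/2$.

The CNOT flips the qubit when the resonator is in $\ket1$. As in Ref.~\cite{GG}, $z$ rotations of the qubit before and after the gate are free, and
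\begin{equation}
F=\frac{{\rm Tr}(UU^\dagger)+|{\rm Tr}(U_{\rm target}^\dagger U)|^2}{20},\label{F}
\end{equation}
where $U$ is the evolution operator projected onto the computational subspace. A known phase of the resonator is absorbed into its frame.

\subsection{CNOT Protocol}\label{sec:protocol}

During the conditional precession $\Omega=0$, so the number of excitations is conserved. The one-excitation propagator $V$ has determinant $\exp(-i\int\delta\,dt)$. We subtract $\delta$ from the two-excitation Hamiltonian, so that its amplitudes are measured relative to $\det V$. The evolution is then a CZ gate, up to $z$ rotations, if and only if $V$ is diagonal and $\ket{11}\to-\ket{11}$.

After the subtraction, $\ket{20}$, $\ket{11}$ and $\ket{02}$ have energies $\delta-\Delta$, $0$ and $-\delta$. At $\delta=S$ the states $\ket\pm=(\ket{20}\pm\ket{02})/\sqrt2$ both have energy $-S$. The bright state $\ket+$ couples to $\ket{11}$ with strength $2G$, and the dark state $\ket-$ does not couple. The dark state is the middle level of the triplet, so the conditional shift at this detuning is $\Delta/2$ for every nonzero coupling.

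A pulse with $G=g$, $\delta=S$ and duration $\tau$ acts on $(\ket{11},\ket+)$ as
\begin{equation}
e^{i\rho\xi}\begin{pmatrix}c&-is\\-is&c^*\end{pmatrix},\quad
\rho\equiv\frac{S}{\sqrt{S^2+16g^2}},\quad\xi\equiv\frac{S\tau}{2\rho},\label{pulse}
\end{equation}
where
\begin{equation}
c=\cos\xi-i\rho\sin\xi\equiv|c|e^{-i\chi(\xi)},\quad s=\sqrt{1-\rho^2}\,\sin\xi.
\end{equation}
We take $\chi$ continuous with $\chi(0)=0$, so that $\chi(\pi/2)=\pi/2$.

Consider a block of two such pulses separated by a wait $w$ with $G=0$ and $\delta=S$. It returns $\ket{11}$ with amplitude $e^{2i\rho\xi}(c^2-s^2e^{iSw})$. We choose
\begin{equation}
\chi(\xi)-\rho\xi=\frac\pi4,\qquad Sw=\frac\pi2-2\rho\xi.\label{block}
\end{equation}
The function $\chi-\rho\xi$ runs from $0$ to $(1-\rho)\pi/2$ on $[0,\pi/2]$. Hence there is a solution in this interval, with $w\ge0$, whenever $\rho\le1/2$, that is, for $g\ge\sqrt3\Delta/8$. The amplitude is then $-i|c|^2-is^2=-i$. One block therefore has no leakage, and two blocks give $\ket{11}\to-\ket{11}$.

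It remains to make $V$ diagonal. Let $W$ be the $2\times2$ propagator of one block on $(\ket{10},\ket{01})$. Between the blocks we detune the uncoupled qubit so that it gains a phase $e^{-i\theta}$. This leaves $\ket{11}$ unchanged in our convention, and gives
\begin{equation}
V_{12}=W_{12}\left(W_{11}e^{-i\theta}+W_{22}\right).\label{theta}
\end{equation}
Since $|W_{11}|=|W_{22}|$, some $\theta\in(-\pi,\pi]$ makes this vanish. If detunings up to $\pm\delta_{\max}$ are available, we obtain an exact CZ gate in the time
\begin{equation}
T=\frac{2\pi}{\Delta}+2\tau+\frac{|\theta|}{\delta_{\max}}
<\frac{2\pi}{\Delta}+\frac{\pi}{2g}+\frac{\pi}{\delta_{\max}}.\label{Tcz}
\end{equation}

To complete the CNOT we need a leakage-free qubit operation $R$ with $|R_{01}|^2=1/2$. Such an operation is a Hadamard gate between two $z$ rotations. We apply it before and after the CZ gate, with the coupler off. A common shift of the microwave phases conjugates the second $R$ by a $z$ rotation, and we use it to cancel all qubit $z$ rotations between the two Hadamard gates. The result is the CNOT with $F=1$.

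\subsection{Local Rotations without Leakage}\label{sec:local}

The DRAG pulses \cite{Motzoi} used in Ref.~\cite{GG} are perturbative, so we construct $R$ differently. For a parameter $m>1$, let
\begin{equation}
h=\frac{\Delta}{3m},\qquad u^2=\frac{m(m+1)}{m-1}.
\end{equation}
We drive with $\Omega=2uh$, at a carrier frequency $(m-1)h$ below the qubit frequency. In the frame of the carrier the qubit Hamiltonian is, up to a constant, $hM$ with
\begin{equation}
M=\begin{pmatrix}1&u&0\\u&m&\sqrt2u\\0&\sqrt2u&-m-1\end{pmatrix}.
\end{equation}
Both the trace and the determinant of $M$ vanish, so its eigenvalues are $0$ and $\pm\mu$, where $\mu^2=m^2+m+1+3u^2$. A pulse of duration $\tau_R=2\arctan(\mu k)/(\mu h)$, with $k>0$, therefore has the propagator $P=2(1+ikM)^{-1}-1$. Put $l_0=1+ik$, $l_2=1-i(m+1)k$, $N=1+\mu^2k^2$ and $C=m^2+3m+1+u^2$. Cramer's rule gives
\begin{align}
NP_{01}&=-2iku\,l_2,& NP_{02}&=-2\sqrt2\,k^2u^2,\nonumber\\
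NP_{11}&=2l_0l_2-N,& NP_{12}&=-2\sqrt2\,iku\,l_0,
\end{align}
and $NP_{22}=1-Ck^2+2i(m+1)k$.

Now let $Z={\rm diag}(P_{j2}^*/P_{j2})$ and $R=PZP$. Because $P$ is symmetric and unitary, $R\ket2=PP^*\ket2=\ket2$, and $R$ has no leakage. To produce $Z$ we wait between the two pulses and shift the phase of the second. The phase shift sets $Z_1/Z_0$, at the cost of a final $z$ rotation. The wait $w_R$ sets $Z_0Z_2/Z_1^2=e^{i\Delta w_R}$, so we take
\begin{equation}
w_R=\frac{2\pi+4\arctan k-2\arg P_{22}}{\Delta},\label{wR}
\end{equation}
with $0<\arg P_{22}<\pi$.

To find the rotation angle, define the unit vectors with components $r_j=|P_{j2}|$ and $q_j=P_{j1}P_{j2}^*/r_j$. Then $R_{11}=\sum_jq_j^2$, and so $|R_{01}|^2=1-|R_{11}|^2=|q^*\times q|^2$. By unitarity the real and imaginary parts of $q$ are orthogonal to $r$, so $q^*\times q$ is parallel to $r$. Its last component gives
\begin{equation}
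|R_{01}|=\frac{2|\Im q_0^*q_1|}{r_2}=\frac{4umk^2}{|l_0|\,N|P_{22}|}.
\end{equation}
The condition $|R_{01}|^2=1/2$ is thus a cubic equation in $k^2$,
\begin{equation}
32u^2m^2k^4=(1+k^2)\left[(1-Ck^2)^2+4(m+1)^2k^2\right].\label{cubic}
\end{equation}
For $m=3$ it reads $625k^6-1089k^4+15k^2+1=0$, and the left side changes sign between $k^2=0.038$ and $0.039$. For $m=10$ and $m=16$ there are sign changes in $(0.014,0.015)$ and $(0.013,0.014)$, respectively.

\section{Gate Optimization}

In this section we determine how short the entangling step can be, and then evaluate the total gate time.

\subsection{Speed Limit}\label{sec:limit}

To include couplers, buses and parametric modulation, we consider any finite network
\begin{equation}
H=\sum_{j,k}h_{jk}(t)\,a_j^\dagger a_k-\sum_j\frac{\Delta_j}{2}a_j^{\dagger2}a_j^2,\label{network}
\end{equation}
with $\Delta_1\ge\Delta_2\ge\dots\ge0$. The Hermitian matrix $h_{jk}(t)$ is an arbitrary integrable function of time. Any two modes $q$ and $r$ hold the qubits, and the others start in the vacuum. Our main result is that {\it every evolution that reaches fidelity $F$ with a CZ gate, up to $z$ rotations, has duration}
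\begin{equation}
T\ge\frac{2\pi}{\Delta_1+\Delta_2}\left(1-11\sqrt{1-F}\right),\label{main}
\end{equation}
{\it and the infimum of $T$ over gates with $F=1$ equals $2\pi/(\Delta_1+\Delta_2)$.}

The infimum is approached by the protocol of Sec.~\ref{sec:protocol}. For modes 1 and 2 at detuning $(\Delta_1-\Delta_2)/2$, Eqs.~(\ref{pulse})--(\ref{theta}) hold with $S=(\Delta_1+\Delta_2)/2$. The duration tends to $\pi/S$ as $g$ and $\delta_{\max}$ grow. A qubit stored elsewhere is first swapped into whichever of these modes is empty, and is returned afterward. Each swap involves at most one excitation, so it is exact and arbitrarily fast.

To prove Eq.~(\ref{main}) we choose units with $\Delta_1+\Delta_2=2$, in which the limit is $\pi$. Let $V(t)$ be the one-excitation propagator, and let $v_j$ be the $j$th column of $V^\dagger$. In the frame that follows $V\otimes V$, the two-excitation state obeys
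\begin{equation}
\dot\psi=iK\psi,\qquad K=\sum_j\Delta_j\,\nu_j\nu_j^\dagger,\qquad\psi(0)=\psi_0\equiv\ket{11},
\end{equation}
where the vectors $\nu_j=v_j\otimes v_j$ are orthonormal. A perfect gate has $\psi(T)=-\psi_0$. The angle between unit vectors $u$ and $u'$ will always mean $\arccos\Re(u^\dagger u')$, and $\alpha$ denotes the angle between $\psi(T)$ and $-\psi_0$.

The first step is to find coordinates in which the real part of $K$ is small. For the states of modes $q$ and $r$ we use the basis
\begin{equation}
\ket{11},\quad\frac{\ket{20}-\ket{02}}{\sqrt2},\quad i\,\frac{\ket{20}+\ket{02}}{\sqrt2}.
\end{equation}
Every other two-excitation Fock state is represented by the vector $(1,i)/\sqrt2$ in a copy of $\mathbb C^2$ of its own. This embeds the two-excitation space isometrically in a larger one, on which $K$ is given by the same formula, and $\psi_0$ is real. The extra copies contribute nothing to the bilinear product $u\cdot u'\equiv\sum_lu_lu'_l$ of embedded vectors. The first three coordinates of $\nu_j$ are
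\begin{equation}
\sqrt2\,v_{jq}v_{jr},\quad\frac{v_{jq}^2-v_{jr}^2}{\sqrt2},\quad-i\,\frac{v_{jq}^2+v_{jr}^2}{\sqrt2},
\end{equation}
so that
\begin{equation}
\nu_j\cdot\nu_k=-(v_{jq}v_{kr}-v_{jr}v_{kq})^2.\label{null}
\end{equation}
The numbers $p_{jk}=|\nu_j\cdot\nu_k|$ satisfy $p_{jj}=0$ and, by unitarity, $\sum_kp_{jk}=|v_{jq}|^2+|v_{jr}|^2\le1$.

Write $K=A+iB$, with $A$ real symmetric and $B$ real antisymmetric. For a real unit vector $x$, let $c_j=\nu_j^\dagger x$ and $\lambda=x\cdot Ax=\sum_j\Delta_j|c_j|^2$. Since $Ax$ is the real part of $Kx$,
\begin{align}
\lambda^2\le|Ax|^2&=\tfrac12\left[|Kx|^2+\Re(Kx\cdot Kx)\right]\nonumber\\
&\le\tfrac12\sum_j\Delta_j|c_j|^2\Big(\Delta_j+\sum_{k\ne j}p_{jk}\Delta_k\Big)\nonumber\\
&\le\tfrac12(\Delta_1+\Delta_2)\,\lambda=\lambda,
\end{align}
where we used $2|c_jc_k|\le|c_j|^2+|c_k|^2$. Therefore
\begin{equation}
0\le A\le1.\label{Abound}
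\end{equation}

The second step is to show that $\psi$ stays nearly real if $T<\pi$. Define a real rotation by $\dot O=-BO$, $O(0)=1$, and let $\Phi=e^{-it/2}O^{\sf T}\psi$. Then
\begin{equation}
\dot\Phi=iO^{\sf T}(A-\tfrac12)O\,\Phi,\qquad|\dot\Phi|\le\tfrac12.\label{Phi}
\end{equation}
Thus $\Phi(t)$ is within the angle $t/2$ of $\psi_0$. Likewise $e^{iT/2}\Phi(t)$ is within $(T-t)/2+\alpha$ of the real unit vector $f=-O(T)^{\sf T}\psi_0$. A unit vector $u$ within an angle $\beta$ of a real unit vector has $\Re(u\cdot u)=2|\Re u|^2-1\ge\cos\min(2\beta,\pi)$. With $\zeta=\Phi\cdot\Phi$ this gives
\begin{equation}
\Re\zeta\ge\cos t,\qquad\Re(e^{iT}\zeta)\ge\cos(T-t)-2\alpha.
\end{equation}
Now $\psi\cdot\psi=e^{it}\zeta$, and
\begin{equation}
e^{it}\sin T=\sin(T-t)+e^{iT}\sin t.
\end{equation}
For $0<T<\pi$ both sines on the right are nonnegative, so $\Re(\psi\cdot\psi)\ge1-2\alpha\sin t/\sin T$. Writing $\psi=x+iy$ with $x$ and $y$ real, we obtain
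\begin{equation}
|y|^2\le\alpha\,\frac{\sin t}{\sin T},\qquad\int_0^T|y|^2dt\le\alpha\tan\frac T2.\label{ybound}
\end{equation}

The third step is to show that a nearly real state hardly moves. The equations $\dot x=-Ay-Bx$ and $\dot y=Ax-By$ imply $d(x\cdot y)/dt=x\cdot Ax-y\cdot Ay$. Also $y(0)=0$ and $|y(T)|\le\alpha$. By Eqs.~(\ref{Abound}) and (\ref{ybound}),
\begin{align}
\int_0^T\psi^\dagger A\psi\,dt&=x(T)\cdot y(T)+2\int_0^Ty\cdot Ay\,dt\nonumber\\
&\le\alpha\left(1+2\tan\frac T2\right).
\end{align}
Since $0\le K\le\Delta_1\le2$ and $K\le K+K^*=2A$, we have $|\dot\psi|^2\le2\psi^\dagger K\psi\le4\psi^\dagger A\psi$. But the path of $\psi$ has length at least $\pi-\alpha$. With $\sigma=\pi-T>0$, the Cauchy-Schwarz inequality gives
\begin{equation}
(\pi-\alpha)^2\le4T\alpha\left(1+2\tan\frac T2\right)\le\frac{16\pi\alpha}{\sigma}.\label{sigma}
\end{equation}
Here we used $\tan(T/2)\le2/\sigma$ and $(\pi-\sigma)(4+\sigma)\le4\pi$. For $\alpha=0$ this is a contradiction, which proves Eq.~(\ref{main}) for exact gates.

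Finally we bound $\alpha$ by the fidelity. We may assume $1-F\le1/121$, since otherwise Eq.~(\ref{main}) is trivial. Absorb the $z$ rotations into the evolution, and let $e^{i\gamma}$ be the phase of ${\rm Tr}(U_{\rm target}^\dagger U)$. Let $\eta_n^2$ be the sum of the squared distances between the actual outputs and $e^{i\gamma}$ times the ideal outputs, over the computational states with $n$ excitations. From Eq.~(\ref{F}) and ${\rm Tr}(UU^\dagger)\le4$,
\begin{align}
\eta_0^2+\eta_1^2+\eta_2^2&=8-2|{\rm Tr}(U_{\rm target}^\dagger U)|\nonumber\\
&\le8-2\sqrt{20F-4}\le5.02\,(1-F).
\end{align}
The output for $\ket{11}$ is at distance $\eta_2$ from $-e^{i\gamma}\ket{11}$. The state $(V\otimes V)\ket{11}$ is within $\sqrt2\,\eta_1$ of $e^{2i\gamma}\ket{11}$, and $|1-e^{i\gamma}|=\eta_0$. Hence
\begin{equation}
|\psi(T)+\psi_0|\le\eta_0+\sqrt2\,\eta_1+\eta_2\le4.5\sqrt{1-F}.
\end{equation}
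It follows that $\alpha\le4.6\sqrt{1-F}<0.42$. Equation (\ref{sigma}) then gives $\sigma/\pi\le16\alpha/(\pi-\alpha)^2\le11\sqrt{1-F}$, which is Eq.~(\ref{main}).

\subsection{Finite Coupling}

We return to Eq.~(\ref{H}) with $\Omega=0$. Let $T_{\min}$ be the infimum of the durations of exact CZ gates with $|G|\le g$ and arbitrary $\delta(t)$. We show that {\it as $g\to\infty$ at fixed $\Delta$,}
\begin{equation}
T_{\min}=\frac{2\pi}{\Delta}+\frac{\pi}{4g}+o(1/g).\label{finite}
\end{equation}

For the upper bound we store the two-excitation amplitude in the dark state, where the coupler cannot reach it, and meanwhile refocus the one-excitation sector. The first half of the gate has four parts:

(i) a pulse (\ref{pulse}) with angle $\xi$ and duration $\tau$;

(ii) a wait $w_1$ with $G=0$ and $\delta=S+\pi/(2w_1)$, which takes $\ket+$ to $-ie^{iSw_1}\ket-$;

(iii) a pulse (\ref{pulse}) with angle $\pi$ and duration $\tau'=2\pi\rho/S$;

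(iv) a wait $w_2$ with $G=0$ and $\delta=S$.

\noindent The second half repeats these parts in reverse order. All the Hamiltonians are real, so if the first half has propagator $Q$, the whole gate has propagator $Q^{\sf T}Q$. With $L=w_1+\tau'+w_2$,
\begin{equation}
Q\ket{11}=-|c|e^{i(\rho\xi+\pi\rho-\chi)}\ket{11}-se^{i(\rho\xi+SL)}\ket-.
\end{equation}
Both amplitudes are imaginary, and hence $Q^{\sf T}Q\ket{11}=-\ket{11}$, if
\begin{equation}
\chi(\xi)=\frac\pi2+\rho(\xi+\pi),\qquad SL=\frac\pi2-\rho\xi.
\end{equation}
We have $\chi(\pi/2)=\pi/2$, while $\chi(\xi)\to\pi$ as $\rho\to0$ for each fixed $\xi\in(\pi/2,\pi)$. The first equation therefore has a root $\xi=\pi/2+o(1)$, for which $\tau=\pi/(4g)+o(1/g)$. The total duration is $2(\tau+L)=2\pi/\Delta+\tau$.

In the one-excitation sector, $Q^{\sf T}Q$ is diagonal when the Bloch vector of $Q\ket{10}$ has no $y$ component. As $g\to\infty$ the two pulses tend to $x$ rotations by $\pi/2$ and $\pi$, and this component tends to $\sin[S(w_2-w_1)]$. The sum $S(w_1+w_2)$ is already fixed and tends to $\pi/2$. For large $g$ the component therefore changes sign as $w_1$ goes from one quarter to three quarters of $w_1+w_2$. At its zero the gate is exact.

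For the lower bound we use the notation of Sec.~\ref{sec:limit}, with two modes, $\Delta_1=2$ and $\Delta_2=0$. Take exact gates with $g\to\infty$. We may assume $\pi\le T\le\pi+\pi/(4g)$. Since $\nu_1\cdot\nu_1=0$, there is a real unit vector $n$ with $A=1-nn^{\sf T}$ and $Bn=0$, and $\|B\|=1$. Equation (\ref{null}) shows that $\nu_2\propto\nu_1^*$, so $|n\cdot\psi|$ is the modulus of the laboratory amplitude of $\ket{11}$. That state is coupled to the others with strength at most $2g$. With $\tilde n=O^{\sf T}n$ we thus have
\begin{equation}
\dot\Phi=\tfrac i2(1-2\tilde n\tilde n^{\sf T})\Phi,\qquad|\tilde n\cdot\Phi|\ge\cos2gt,\label{layer}
\end{equation}
where the inequality holds for $t\le\pi/(4g)$. It also holds near the end of the gate with $t$ replaced by $T-t$.

Pass to a subsequence on which $f\to f_\infty$ and $\Phi$ converges uniformly. The limit curve has speed at most $1/2$, and in time $\pi$ it joins $\psi_0$ to $-if_\infty$, which is at angle $\pi/2$ from $\psi_0$. It is therefore the geodesic
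\begin{equation}
\Phi_\infty=\psi_0\cos(t/2)-if_\infty\sin(t/2).
\end{equation}
The velocities converge weakly and all have modulus $1/2$, so they converge in $L^2$. Inserting this in Eq.~(\ref{layer}) and comparing imaginary parts shows that $2(\tilde n\cdot\psi_0)\tilde n\to d\equiv\psi_0+f_\infty$ in measure. Because $Bn=0$, the speed $|\dot Od|$ is at most the distance from $d$ to the line through $\tilde n$. Hence $O(T)d\to d$. Since $O(T)f=-\psi_0$, it follows that $d\cdot f_\infty=-d\cdot\psi_0$, that is, $|d|^2=0$. We conclude that $\Phi_\infty=e^{it/2}\psi_0$.

Let $\vartheta(t)$ be the angle between $\Phi(t)$ and $\Phi(T/2)$. For $t\le\pi/(4g)$, the unit tangent at $\Phi(t)$ pointing toward $\Phi(T/2)$ is $i\Phi(t)+o(1)$, uniformly in $t$. In this interval
\begin{equation}
-\dot\vartheta=\tfrac12-|\tilde n\cdot\Phi|^2+o(1)\le\tfrac12-\cos^22gt+o(1),
\end{equation}
and elsewhere $|\dot\vartheta|\le1/2$. Integration gives $\vartheta(0)\le T/4-\pi/(8g)+o(1/g)$, and the same bound holds for $\vartheta(T)$. On the other hand, the angle between $\psi_0$ and $\Phi(T)=e^{-iT/2}f$ is at least $\pi-T/2$. The triangle inequality yields $T\ge\pi+\pi/(4g)+o(1/g)$, which completes the proof of Eq.~(\ref{finite}).

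\subsection{Gate Times}

We take $\Delta/2\pi=200$ MHz, as in Ref.~\cite{GG}. We choose $g/2\pi=100$ MHz, slightly below the couplings used there, and $\delta_{\max}/2\pi=1$ GHz. Equations (\ref{block}) and (\ref{theta}) give $\xi=1.460$, $\tau=1.127$ ns, $w=1.373$ ns and $\theta=-0.52$. The entangling step of Eq.~(\ref{Tcz}) lasts 7.34 ns.

By Eq.~(\ref{main}), no exact gate of this class takes less than 5 ns, whatever couplings and extra resonators are supplied. In particular, the time $\pi/(\sqrt2g)=3.5$ ns cannot be reached. That benchmark violates the limit whenever $g/2\pi$ exceeds 71 MHz.

Table \ref{tab} lists the total CNOT time $t_{\rm gate}=T+2(2\tau_R+w_R)$ for three drive strengths. The entries are rounded values of the formulas above, and no simulation is involved.

\begin{table}[tb]
\caption{\label{tab}Parameters for CNOT gates with $F=1$. Times are in ns. The gate of Ref.~\cite{GG} has $F=99.39\%$ at 45 ns.}
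\begin{ruledtabular}
\begin{tabular}{cccccc}
$m$&$\Omega/2\pi$ (MHz)&$k^2$&$\tau_R$&$w_R$&$t_{\rm gate}$\\
\hline
3&108.9&0.0385&2.13&3.16&22.2\\
10&46.6&0.0147&3.83&2.26&27.2\\
16&35.5&0.0138&4.78&1.74&29.9
\end{tabular}
\end{ruledtabular}
\end{table}

If the coupling is fixed, each interval with $G=0$ can be replaced by one with an extra detuning $\Lambda$, chosen to accumulate a multiple of $2\pi$, with the carrier shifted equally. In the frame that follows this detuning, the coupling is $g(e^{i\Lambda t}b^\dagger a+{\rm H.c.})$. In the nine-level model of Ref.~\cite{GG} its time integral has norm $O(g/\Lambda)$. One integration by parts in Duhamel's formula then shows that the propagator changes by $O(1/\Lambda)$. Thus $1-F=O(\Lambda^{-2})$ at the same gate time, within the rotating-wave approximation.

\section{Conclusions}

We have constructed a Ramsey-type CNOT gate for a phase qubit and a resonator that has unit intrinsic fidelity in 22 ns, and have proved that its entangling step becomes time optimal at strong coupling. The limit $2\pi/(\Delta_1+\Delta_2)$ holds for the whole class of networks in Eq.~(\ref{network}), which includes the standard models of coupled phase qubits, transmons with tunable couplers, and Kerr cavities.

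However, exactness holds only in the rotating-wave approximation, with sudden switching and without decoherence. The local rotations also rely on the three-level description of the qubit, although the entangling step and the lower bounds do not. Those bounds do not cover microwave driving during the entangling step, and we have not shown that the total time of 22 ns is optimal.

\end{document}
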